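\documentclass[a4paper,reqno,12pt]{amsart}
\usepackage[top=30mm,right=30mm,bottom=30mm,left=30mm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{hypothesis}[theorem]{Hypothesis}
\theoremstyle{definition}
\newtheorem{problem}[theorem]{Problem}
\numberwithin{equation}{section}

\newcommand{\GL}{\mathrm{GL}}
\newcommand{\GU}{\mathrm{GU}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\SU}{\mathrm{SU}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\PSL}{\mathrm{PSL}}
\newcommand{\PSU}{\mathrm{PSU}}
\newcommand{\PSp}{\mathrm{PSp}}
\newcommand{\POm}{\mathrm{P}\Omega}
\newcommand{\PGaL}{\mathrm{P\Gamma L}}
\newcommand{\A}{\mathrm{A}}
\newcommand{\Aut}{\mathbf{Aut}}
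\newcommand{\Out}{\mathbf{Out}}
\newcommand{\fix}{\mathbf{fix}}
\newcommand{\Cbf}{\mathbf{C}}
\newcommand{\Nbf}{\mathbf{N}}
\newcommand{\Dmc}{\mathcal{D}}
\newcommand{\Bmc}{\mathcal{B}}
\newcommand{\Pmc}{\mathcal{P}}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\begin{document}
\title{Transitive biplanes with an odd number of points}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{05B05; 05B25; 20B25}
\keywords{Biplane; transitive automorphism group; involution; real element}

\begin{abstract}
In this paper, we determine the biplanes with an odd number of points which admit a point-transitive automorphism group of even order. Neither primitivity nor flag-transitivity is assumed. There are exactly two such biplanes, with parameters $(7,4,2)$ and $(11,5,2)$, and the groups are $\PSL_2(7)$ and $\PSL_2(11)$. Hence the full automorphism group of every other transitive biplane of non-square order is soluble of odd order. We also prove that a transitive automorphism group of an arbitrary biplane has at most one component, which solves a problem of Alavi, Daneshkhah and Praeger.
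\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

A \emph{biplane} $\Dmc=(\Pmc,\Bmc)$ with parameters $(v,k,2)$ consists of $v$ \emph{points} and $v$ \emph{blocks}, the blocks being sets of $k$ points, such that any two points lie on exactly two blocks. Thus biplanes are the symmetric designs with $\lambda=2$, while projective planes are those with $\lambda=1$. We assume throughout that $k\geq 4$, and we call $n=k-2$ the \emph{order} of $\Dmc$. It is an old conjecture that there are only finitely many biplanes. This is open even for \emph{transitive} biplanes, that is, those with an automorphism group transitive on points. The known transitive biplanes are listed in Table~\ref{tbl:ex}, see \cite[Section 3]{ADP}.

\begin{table}[!htbp]
\small
\caption{The known transitive biplanes}\label{tbl:ex}
\begin{tabular}{lllcl}
\hline
Line & $v$ & $k$ & \# Examples & Full automorphism group\\
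\hline
$1$ & $7$ & $4$ & $1$ & $\PSL_2(7)$\\
$2$ & $11$ & $5$ & $1$ & $\PSL_2(11)$\\
$3$ & $16$ & $6$ & $3$ & of order $11520$, $768$ or $384$\\
$4$ & $37$ & $9$ & $1$ & $37{:}9$\\
$5$ & $56$ & $11$ & $1$ & $\PSL_3(4){:}2^2$\\
\hline
\end{tabular}
\end{table}

Much is known about transitive projective planes. By theorems of Baer \cite{Baer} and Wagner \cite{Wagner}, a transitive plane of non-square order is Desarguesian unless its automorphism group has odd order. For planes of arbitrary order, Kantor \cite{Kantor87} described the point-primitive groups, and Gill \cite{Gill07,Gill16} obtained strong restrictions on the transitive ones.

The corresponding results for biplanes have required more than transitivity. The $2$-transitive biplanes are known from \cite{Kantor85}, and O'Reilly-Regueiro \cite{OR1,OR2,OR3,OR4} classified the flag-transitive ones, apart from those with a one-dimensional affine group. Looking for an analogue of Kantor's theorem, Alavi, Daneshkhah and Praeger \cite{ADP} proved that a point-primitive group which preserves a cartesian decomposition has affine or twisted wreath type. They also showed that there is no transitive biplane with parameters $(121,16,2)$, and these parameters were studied further in \cite{CDR}. Our main result is the analogue for biplanes of the Baer--Wagner theorem, and it assumes transitivity only.

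\begin{theorem}\label{thm:main}
Let $\Dmc$ be a biplane with parameters $(v,k,2)$, where $v$ is odd, and let $G$ be a point-transitive automorphism group of $\Dmc$. Then one of the following holds:
\begin{enumerate}[\rm (a)]
\item $G$ has odd order;
\item $\Dmc$ is the biplane with parameters $(7,4,2)$ and $G=\PSL_2(7)$;
\item $\Dmc$ is the biplane with parameters $(11,5,2)$ and $G=\PSL_2(11)$.
\end{enumerate}
\end{theorem}

Since $v=1+\binom{k}{2}$, the number $v$ is odd if and only if $n\equiv 2$ or $3\pmod 4$. By the Bruck--Ryser--Chowla theorem, this happens if and only if $n$ is not a square. That theorem allows every prime $n\equiv 3\pmod 4$, so Theorem~\ref{thm:main} covers all but a vanishing proportion of the orders which it allows. Together with the Feit--Thompson theorem, we obtain the following.

\begin{corollary}\label{cor:main}
If $\Dmc$ is a transitive biplane of non-square order $n>3$, then $\Aut(\Dmc)$ is a soluble group of odd order.
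\end{corollary}

One step of the proof works for every value of $v$. Its last assertion solves \cite[Problem 1.3]{ADP}, which asks for primitive groups of twisted wreath type to be ruled out.

\begin{theorem}\label{thm:comp}
Let $G$ be a point-transitive automorphism group of a biplane, and suppose that $G$ has a component $L$. Then $L$ is the only component of $G$, the order of $\Cbf_G(L)$ is coprime to $15$, and $G$ has exactly one non-abelian composition factor. In particular, a point-primitive automorphism group of a biplane is affine or almost simple.
\end{theorem}

Lines 3 and 5 of Table~\ref{tbl:ex} show that Theorem~\ref{thm:main} does not extend as it stands to even $v$. Our parity argument is not available in that case, and we leave the following question open.

\begin{problem}
Is every transitive automorphism group of a biplane of square order $n>9$ soluble?
\end{problem}

Wagner's theorem concerns perspectivities, and an involution of a biplane fixes too few points of any block to play their role. We use two other facts instead. First, if $v$ is odd, then every automorphism of odd order which is conjugate to its inverse fixes a point. This forces two involutions to have a common fixed point, except in a degenerate situation. Secondly, an involution fixes only about $\sqrt v$ points, so in a transitive group two conjugate involutions share a bounded number of fixed points on average. These facts exclude all abelian normal subgroups, without the classification of finite simple groups. The first is proved by a determinant argument in the tradition of Hughes \cite{Hughes} and of the parity theorems of Lander \cite[Chapter 3]{Lander}. Our use of the prime divisors of $v$ is modelled on \cite{Kantor87}.

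The paper has the following structure. Section~\ref{sec:defn} fixes notation, and Section~\ref{sec:fix} contains the results on fixed points. In Section~\ref{sec:normal}, we prove Theorem~\ref{thm:comp} and reduce Theorem~\ref{thm:main} to almost simple groups. These groups are treated in Section~\ref{sec:AS}.

\section{Definitions and notation}\label{sec:defn}

All groups are finite. An element $y$ of a group $X$ is \emph{real} in $X$ if it is conjugate in $X$ to $y^{-1}$. A \emph{component} of $X$ is a quasisimple subnormal subgroup. Distinct components commute. A permutation group is \emph{semiregular} if all its point-stabilisers are trivial. The orbits of a normal subgroup of a transitive group have equal length, and it follows by induction that the orbit lengths of a subnormal subgroup divide the degree. For the simple groups, their orders and their automorphisms, we refer to \cite{Atlas,GLS,KL}.

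Let $\Dmc=(\Pmc,\Bmc)$ be a biplane. For an automorphism or a group of automorphisms $X$, we write $\fix_\Pmc(X)$ for the set of fixed points of $X$, and we put $f(X)=|\fix_\Pmc(X)|$. We also put
\[
\nu(s)=1+\binom{s}{2},
\]
so that $v=\nu(k)$. Any two blocks meet in exactly two points. Hence, for $B\in\Bmc$, the map $C\mapsto B\cap C$ is a bijection from the other blocks to the $2$-subsets of $B$, and it commutes with the automorphisms fixing $B$. We use this bijection and its dual freely.

A positive integer is called \emph{admissible} if it is not divisible by $49$, and each of its odd prime divisors is either $7$ or congruent to $1$, $2$ or $4$ modulo $7$. In particular, an admissible integer is not divisible by $3$, $5$, $13$, $19$ or $41$.

\section{Fixed points of automorphisms}\label{sec:fix}

In this section, $\Dmc$ is a biplane with parameters $(v,k,2)$, not necessarily transitive.

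\begin{lemma}\label{lem:adm}
Every divisor of $v$ is admissible.
\end{lemma}

\begin{proof}
We have $8v=(2k-1)^2+7$. If an odd prime $\ell\neq 7$ divides $v$, then $-7$ is a square modulo $\ell$, so $\ell$ is a square modulo $7$ by quadratic reciprocity. If $7$ divides $v$, then $7$ divides $2k-1$, and so $8v\equiv 7\pmod{49}$.
\end{proof}

\begin{lemma}\cite[Theorems 3.1 and 3.3]{Lander}\label{lem:equal}
An automorphism of a symmetric design with $k>\lambda$ fixes as many blocks as points. A group of automorphisms is transitive on points if and only if it is transitive on blocks.
\end{lemma}

The formulae for $f$ in the next two lemmas are due to Aschbacher \cite{Asch}, and bounds of this kind are collected in \cite[Section 4]{ADP}. We prove the versions that we need.

\begin{lemma}\label{lem:odd}
Let $X$ be a nontrivial automorphism group of $\Dmc$ of odd order, and let $f=f(X)$.
\begin{enumerate}[\rm (a)]
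\item If $f>2$, then the fixed points and fixed blocks of $X$ form a symmetric design $\Dmc_X$ with parameters $(f,s,2)$, for some $s\geq 3$. If moreover $f$ is odd, then $s\geq4$.
\item We have $f^2\leq v$, with equality only if $f=4$.
\item If $v$ is odd, then $7f^2\leq 6v$.
\end{enumerate}
\end{lemma}

\begin{proof}
We may assume that $f\geq 2$. As $|X|$ is odd, the two blocks on two fixed points are fixed, and so are the two points on two fixed blocks. Thus there are at least two fixed blocks, and a fixed block $B$ contains $s\geq 2$ fixed points. The other fixed blocks correspond to the pairs of these points, so there are $\nu(s)$ fixed blocks, and $s$ does not depend on $B$. If $\alpha\in B$ is fixed, then the other blocks on $\alpha$ correspond to the other points of $B$, so $\alpha$ lies on $s$ fixed blocks. By duality $f=\nu(s)$, and (a) follows.

Since $X\neq1$, we have $s<k$. A point which is not fixed lies on at most one fixed block, so
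\[
f(k-s)\leq v-f=(k-s)(k+s-1)/2.
\]
Therefore $v\geq f(k-s+1)$, and also $2\nu(s)\leq k+s-1$, that is, $(s-1)^2\leq k-2$. Hence
\[
v/f\geq k-s+1\geq s^2-3s+4=f+(s-2)(s-3)/2\geq f.
\]
Equality requires $k=(s-1)^2+2$ and $s\in\{2,3\}$, and then $s=3$ because $k\geq4$. This proves (b). If $v$ is odd, then $k-2$ is not a square, so $v/f\geq s^2-3s+5$. Now (c) follows, as $12(s^2-3s+5)-14\nu(s)=5s^2-29s+46>0$.
\end{proof}

\begin{lemma}\label{lem:inv}
Let $t$ be an involution in $\Aut(\Dmc)$. Then $t$ fixes at most $2+\sqrt{k-2}$ points of each of its fixed blocks, and $f(t)^2<6v$.
\end{lemma}

\begin{proof}
Let $f=f(t)$. We may assume that $t$ fixes a block $B$, and exactly $s$ points of $B$. Counting the $t$-invariant $2$-subsets of $B$, we get
\[
f=\nu(s)+(k-s)/2=\bigl(k+1+(s-1)^2\bigr)/2,
\]
and $s<k$ since $f<v$. If $s\leq 2$, then $f\leq (k+2)/2$. If $s\geq3$, then the formula shows that $s$ does not depend on $B$. A point $\beta\neq\beta^t$ lies on at most two fixed blocks, since each of these contains $\beta^t$. So in this case
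\[
f(k-s)\leq 2(v-f)=(k-s)(k+s-2).
\]
Thus $f\leq k+s-2$, which is equivalent to $(s-2)^2\leq k-2$. In both cases $f\leq k+\sqrt{k-2}\leq 3k/2$. Since $v>3k^2/8$, we have $f^2<6v$.
\end{proof}

\begin{lemma}\label{lem:four}
Let $E\leq \Aut(\Dmc)$ be elementary abelian of order $4$, and let $1\neq t\in E$. If $t$ fixes a block, and every block fixed by $t$ is fixed by $E$, then $k\leq 18$.
\end{lemma}

\begin{proof}
Let $B$ be a block fixed by $t$. If $\beta\in B$ and $|\beta^E|=4$, then the second block on $\{\beta,\beta^t\}$ is fixed by $t$ but not by $E$. So every point of $B$ is fixed by an involution of $E$. By Lemma~\ref{lem:inv}, $k\leq 6+3\sqrt{k-2}$, and hence $k\leq 18$.
\end{proof}

\subsection{Real automorphisms}

We now come to the parity argument on which the paper depends.

\begin{lemma}\label{lem:realprime}
Suppose that $v$ is odd, and let $y$ be a real element of $\Aut(\Dmc)$ of odd prime order $\ell$. Then $f(y)$ is odd or $f(y)=2$.
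\end{lemma}

\begin{proof}
Suppose that $f=f(y)\neq2$, and let $g$ be an automorphism inverting $y$. By Lemma~\ref{lem:equal}, $\langle y\rangle$ has $d=(v-f)/\ell$ nontrivial orbits on points and $d$ on blocks. We must show that $d$ is even. Choose orbit representatives $\alpha_1,\dots,\alpha_d$ and $B_1,\dots,B_d$, let $\zeta$ be a primitive complex $\ell$th root of unity, and define a $d\times d$ matrix $Z$ by
\[
z_{ij}=\sum\zeta^a, \qquad\text{summed over those $a$ modulo $\ell$ with $\alpha_i^{y^a}\in B_j$.}
\]
Then $\sum_j z_{ij}\overline{z_{i'j}}=\sum_c m_c\zeta^c$, where $m_c$ is the number of blocks which are not fixed by $y$ and contain both $\alpha_i^{y^c}$ and $\alpha_{i'}$. The number of fixed blocks containing these two points does not depend on $c$, so the sum is unchanged if we count all blocks. The count is then $k$ if $i=i'$ and $c=0$, and $2$ otherwise. Therefore $Z\overline{Z}^{\,\top}=nI$, and
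\begin{equation}\label{eq:norm}
\det Z\cdot\overline{\det Z}=n^d.
\end{equation}

Write $\alpha_i^g=\alpha_{\sigma(i)}^{y^{a_i}}$ and $B_j^g=B_{\tau(j)}^{y^{b_j}}$, where $\sigma$ and $\tau$ are permutations of $\{1,\dots,d\}$. Applying $g$, we see that $\alpha_i^{y^a}\in B_j$ if and only if $\alpha_{\sigma(i)}^{y^{a_i-b_j-a}}\in B_{\tau(j)}$. Thus $z_{\sigma(i)\tau(j)}=\zeta^{a_i-b_j}\overline{z_{ij}}$, and so, for some integer $e$,
\begin{equation}\label{eq:sign}
\operatorname{sgn}(\sigma)\operatorname{sgn}(\tau)\det Z=\zeta^{e}\,\overline{\det Z}.
\end{equation}

\emph{We claim that $\sigma$ and $\tau$ have the same sign.} Let $h\in\langle g\rangle$. The number of $\langle y\rangle$-orbits on points which are left invariant by $h$ is $\ell^{-1}\sum_a f(y^ah)$. By Lemma~\ref{lem:equal}, the number for blocks is the same. Moreover, $h$ fixes equally many orbits of length $1$ on points and on blocks. This is clear if $f\leq1$, and if $f>2$, then it follows from Lemma~\ref{lem:equal} applied to the design $\Dmc_{\langle y\rangle}$ of Lemma~\ref{lem:odd}(a). Hence $\sigma^i$ and $\tau^i$ have equally many fixed points for every $i$. So $\sigma$ and $\tau$ have the same cycle type, which proves the claim.

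Now \eqref{eq:norm} and \eqref{eq:sign} give $(\det Z)^2=\zeta^en^d$. Suppose that $d$ is odd. Since $\zeta$ is a square in $\mathbb{Q}(\zeta)$, so is $n$. The only quadratic subfield of $\mathbb{Q}(\zeta)$ is $\mathbb{Q}(\sqrt{\pm\ell})$, where $\pm\ell\equiv1\pmod4$. As $n>0$, either $n$ is a square, or $\ell\equiv 1\pmod 4$ and $n/\ell$ is a square. In both cases $n\equiv0$ or $1\pmod4$, which is impossible as $v$ is odd.
\end{proof}

\begin{proposition}\label{prop:real}
Suppose that $v$ is odd, and let $y$ be a real element of $\Aut(\Dmc)$ of odd order. Then $f(y)$ is odd or $f(y)=2$. In particular, $y$ fixes a point.
\end{proposition}

\begin{proof}
We use induction on the order of $y$, the case $y=1$ being trivial. Let $g$ invert $y$, and let $z\in\langle y\rangle$ have prime order. If $f(z)\in\{1,2\}$, then $f(y)=f(z)$. Otherwise, by Lemmas~\ref{lem:realprime} and~\ref{lem:odd}(a), $\Dmc_{\langle z\rangle}$ is a biplane with an odd number of points. It contains all the fixed points of $y$ and is invariant under $y$ and $g$. So $y$ induces on it a real automorphism of smaller order, and the result follows by induction.
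\end{proof}

The case $f(y)=2$ does occur, for example for the elements of order $3$ in line 2 of Table~\ref{tbl:ex}.

\section{Normal subgroups of transitive groups}\label{sec:normal}

We first prove Theorem~\ref{thm:comp}. Recall that the order of a non-abelian simple group is divisible by $3$ or by $5$.

\begin{proof}[\bf Proof of Theorem \ref{thm:comp}]
Suppose that $L$ is centralised by a subnormal subgroup $Y$ of $G$ whose order is not coprime to $15$. Choose $x\in L$ and $y\in Y$, each of order $3$ or $5$. By Lemma~\ref{lem:adm}, all orbits of $L$ and of $Y$ have length coprime to $15$. So $x$ fixes a point in each $L$-orbit, and $y$ fixes a point in each $Y$-orbit.

Let $\beta^L$ be an $L$-orbit of the greatest length $a$. Then $a\geq5$ since $L$ is insoluble, and $f(x)\geq v/a$. The element $y$ fixes a point $\gamma\in\beta^Y$, so it fixes $\gamma^L$ pointwise, and this orbit also has length $a$. Thus $f(y)\geq a\geq5$. By Lemma~\ref{lem:odd}(b),
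\[
v\leq af(x)\leq f(y)f(x)<v,
\]
which is a contradiction.

Taking for $Y$ a second component, we see that $L$ is unique, and hence normal. Taking $Y=\Cbf_G(L)$, we see that this group has order coprime to $15$, and so is soluble. The group $G/L\Cbf_G(L)$ embeds in the soluble group $\Out(L)$. Finally, if a primitive group is not affine, then its socle is a direct product of components, and so it is simple.
\end{proof}

\begin{lemma}\label{lem:semireg}
Let $G$ be a transitive automorphism group of a biplane with $v$ odd, and let $A$ be an abelian minimal normal subgroup of $G$. Then $A$ is semiregular and has odd order at least $7$.
\end{lemma}

\begin{proof}
The group $A$ is an $\ell$-group for some prime $\ell$, and its orbits have a common length $u>1$ dividing $v$. So $\ell\geq7$ by Lemma~\ref{lem:adm}. Suppose that the point-stabilisers in $A$ have order $a>1$. Then $a\geq7$, $|A|=ua$, and
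\[
\sum_{1\neq x\in A}f(x)=v(a-1).
\]
Hence some $x\neq1$ in $A$ satisfies $f(x)>v(a-1)/(ua)\geq 6v/(7u)$. As $A$ is abelian, $\fix_\Pmc(x)$ is a union of $A$-orbits, and so $f(x)\geq u$. Therefore $7f(x)^2>6v$, contradicting Lemma~\ref{lem:odd}(c).
\end{proof}

\begin{proposition}\label{prop:AS}
Let $G$ be a transitive automorphism group of even order of a biplane with $v$ odd. Then $G$ has no nontrivial abelian normal subgroup, and $G$ is almost simple.
\end{proposition}

\begin{proof}
Suppose that $A$ is an abelian minimal normal subgroup of $G$. If an involution $t\in G$ does not centralise some $a\in A$, then $t$ inverts $a^{-1}a^t\neq1$. This element has odd order and no fixed points by Lemma~\ref{lem:semireg}, contrary to Proposition~\ref{prop:real}. So all involutions of $G$ centralise $A$.

\emph{We claim that any two involutions $t,t'\in G$ have at least $7$ common fixed points.} Let $y$ generate the largest subgroup of odd order in $\langle tt'\rangle$. Then $t$ inverts $y$. Since $y$ centralises $A$, the number $f(y)$ is a multiple of $|A|$. So $f(y)\neq2$, and $f(y)$ is odd by Proposition~\ref{prop:real}. Hence the $2$-group $\langle t,t'\rangle/\langle y\rangle$ fixes a point of $\fix_\Pmc(y)$. Both $t$ and $t'$ fix the $A$-orbit of this point pointwise, and the claim follows.

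Let $K$ be a conjugacy class of involutions of $G$, each fixing $f$ points. By transitivity, every point is fixed by exactly $|K|f/v$ members of $K$. Therefore
\[
7|K|^2\leq\sum_{t,t'\in K}|\fix_\Pmc(t)\cap\fix_\Pmc(t')|=v\left(\frac{|K|f}{v}\right)^2 .
\]
Thus $f^2\geq7v$, contradicting Lemma~\ref{lem:inv}.

It follows that the socle of $G$ is a direct product of components, and it is simple by Theorem~\ref{thm:comp}.
\end{proof}

\begin{corollary}\label{cor:small}
Let $\Dmc$ be a biplane with $v$ odd, and let $G\leq\Aut(\Dmc)$ be transitive of even order. If $G$ is $2$-transitive, or if $k\leq24$, then part {\rm (b)} or {\rm (c)} of {\rm Theorem~\ref{thm:main}} holds.
\end{corollary}

\begin{proof}
If $k\leq24$, then $v\in\{7,11,29,37,67,79,121,137,191,211,277\}$. There is no transitive biplane with $v=121$ by \cite[Corollary 4.13]{ADP}. The other values are prime, and $G$ is insoluble by Proposition~\ref{prop:AS}, so $G$ is $2$-transitive by Burnside's theorem on groups of prime degree. By \cite{Kantor85}, the only $2$-transitive biplanes with $v$ odd are those in lines 1 and 2 of Table~\ref{tbl:ex}. In both cases the proper transitive subgroups of $\Aut(\Dmc)$ have odd order.
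\end{proof}

\section{Biplanes and almost simple groups}\label{sec:AS}

In this section, we study a smallest counterexample to Theorem~\ref{thm:main}.

\begin{hypothesis}\label{hypo}
Let $\Dmc$ be a biplane with $v$ odd and $v>11$, admitting a transitive automorphism group $G$ of even order, and suppose that $v$ is minimal subject to these conditions. Let $T$ be the socle of $G$, which is simple by Proposition~$\ref{prop:AS}$. Let $\alpha\in\Pmc$, let $U=T_\alpha$, and let $M$ be a maximal subgroup of $T$ containing $U$.
\end{hypothesis}

We assume Hypothesis~\ref{hypo} throughout the section. Note that $T$ need not be transitive.

\begin{lemma}\label{lem:facts}
The following hold.
\begin{enumerate}[\rm (a)]
\item We have $k\geq25$ and $v\geq301$, and $G$ is not $2$-transitive.
\item The index $|T:U|$ is odd and admissible. If $\Out(T)$ is a $2$-group, then $v=|T:U|$.
\item If $y$ is a real element of $T$ of odd order, then $U$ contains an $\Aut(T)$-conjugate of $y$.
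\end{enumerate}
\end{lemma}

\begin{proof}
Part (a) follows from Corollary~\ref{cor:small}. Part (b) follows from Lemma~\ref{lem:adm}, since $v=|T:U|\cdot|G:TG_\alpha|$. Part (c) follows from Proposition~\ref{prop:real} and the transitivity of $G$.
\end{proof}

Primitive groups of odd degree in which all real elements have fixed points were studied by Guralnick and Navarro \cite{GN}, and the analysis below has a similar flavour. We argue directly, since we have information only about elements of odd order, and since admissibility removes many cases at once.

\subsection{Alternating and sporadic groups}

\begin{proposition}\label{prop:alt}
The group $T$ is not an alternating group, a sporadic group or the Tits group.
\end{proposition}

\begin{proof}
For all these groups $v=|T:U|$. Suppose first that $T=\A_c$. If $c\leq10$, then admissibility gives $v=7$, so $c\geq11$. Let $y_1$ and $y_2$ have cycle types
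\[
\begin{array}{llll}
(c-2,1,1) & \text{and} & (c-6,3,3) & \text{if $c$ is odd,}\\
(c-3,1,1,1) & \text{and} & (c-7,3,3,1) & \text{if $c$ is even.}
\end{array}
\]
Such elements have odd order and commute with an odd permutation, so they are real in $T$. By Lemma~\ref{lem:facts}(c), we may take $y_1,y_2\in U$.

Suppose that $U$ leaves invariant a set of $a$ letters, where $1\leq a\leq c/2$. Then $y_1$ and $y_2$ show that $c$ is even and $a\in\{1,3\}$. But then the even number $\binom{c}{a}$ divides $v$. So $U$ is transitive on the letters. Suppose that it preserves a nontrivial partition into parts of size $a$. The fixed letters of $y_1$ form a union of parts, and $a$ divides $c$, so $c$ is even and $a=3$. This is impossible, since the fixed letter of $y_2$ lies in no $y_2$-invariant $3$-set. Thus $U$ is primitive. It contains a Sylow $3$-subgroup of $T$, and hence a $3$-cycle, so $U=T$ by Jordan's theorem. This is a contradiction.

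For the other groups we use the character tables in \cite{Atlas}. The odd admissible primes which can divide $|T|$ are $7$, $11$, $23$, $29$, $37$, $43$, $67$ and $71$. Each of $29$, $37$, $43$ and $67$ divides $|T|$ at most once, and elements of these orders are real. So these four primes do not divide $v$.

In $\mathrm{J}_4$, the elements of orders $11$ and $23$ are real, so $v$ divides $7\cdot11^2=847$. In the Monster, the elements of order $11$ are real, so $v$ divides $7\cdot11\cdot23\cdot71=125741$. These numbers are smaller than the least degrees $1333$ and $196883$ of a nontrivial irreducible character. In all the remaining groups, $v$ divides $7\cdot11\cdot23$. As $v\geq301$, we get $v=1771$ and $k=60$. The Bruck--Ryser--Chowla theorem now requires a nonzero integer solution of $x^2=58y^2-2z^2$. There is none, because $-2$ is not a square modulo $29$.
\end{proof}

\subsection{Groups of Lie type in characteristic $2$}

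From now on, $T$ is a group of Lie type over a field of order $q=p^e$, with $p$ prime. A maximal subgroup of $T$ containing a Sylow $p$-subgroup is parabolic, by a lemma of Tits. So, by Lemma~\ref{lem:facts}(b),
\begin{equation}\label{eq:parabolic}
\text{$M$ is parabolic or $p\geq7$.}
\end{equation}
Most of our real elements are supplied by the next lemma. It holds because $-1$ lies in the Weyl group of the algebraic group, and semisimple elements of a simply connected group have connected centralisers.

\begin{lemma}\cite[Proposition 3.1]{TZ}\label{lem:TZ}
Let $X$ be a central quotient of a finite simply connected group of type $A_1$, $B_m$, $C_m$, $D_{2m}$, ${}^2D_{2m}$, ${}^3D_4$, $G_2$, $F_4$, $E_7$ or $E_8$. Then every semisimple element of $X$ is real in $X$.
\end{lemma}

We regard $\Sp_4(2)'\cong\A_6$ as an alternating group, and $G_2(2)'\cong\PSU_3(3)$ as a group in characteristic $3$.

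\begin{proposition}\label{prop:even}
The characteristic $p$ is odd.
\end{proposition}

\begin{proof}
Let $p=2$, and suppose first that $q\geq4$. Let $S$ be a Sylow $2$-subgroup of $T$. The centre of $S$ contains an elementary abelian subgroup $R$ of order $q$ which is normal in the Borel subgroup $\Nbf_T(S)$ and lies in a root subgroup of $T$, see \cite[Theorem 3.3.1]{GLS}. By the Bruhat decomposition, every Sylow $2$-subgroup of $T$ has the form $S^{wb}$, where $w$ represents an element of the Weyl group and $b\in\Nbf_T(S)$. A root subgroup either lies in $S^w$ or meets it trivially. Since $b$ normalises $R$, every Sylow $2$-subgroup of $T$ either contains $R$ or meets it trivially.

Let $1\neq t\in R$. Then $t$ fixes a block, as $v$ is odd. If $B$ is any block fixed by $t$, then $|T:T_B|$ divides $v$, so $t$ lies in a Sylow $2$-subgroup of $T$ contained in $T_B$. Hence $R$ fixes $B$. Now Lemma~\ref{lem:four} gives $k\leq18$, a contradiction. Therefore $q=2$, and $M$ is parabolic.

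Let $T=\PSL_d(2)$ and $m=\lfloor d/2\rfloor$. Here $U$ contains a Borel subgroup, so it is the stabiliser of a flag of subspaces. The subgroup $\Sp_{2m}(2)$ contains a real element of order $2^m+1$ which is irreducible on a subspace of dimension $2m$. By Lemma~\ref{lem:facts}(c), $d$ is odd and $U$ is the stabiliser of a $1$-space or of a hyperplane. As $v=|T:U|$, the group $T$ is $2$-transitive, a contradiction.

Let $T=\PSU_d(2)$. A Sylow $3$-subgroup of $\SU_d(2)$ contains all the diagonal matrices of determinant $1$ with respect to some orthonormal basis. So it fixes no nonzero totally singular subspace, and $3$ divides $|T:M|$, a contradiction.

If $T=\Sp_{2m}(2)$, or $T=\Omega^-_{2m}(2)$ with $m$ even, then $T$ has an irreducible real element of order $2^m+1$. It lies in no proper parabolic subgroup, contrary to Lemma~\ref{lem:facts}(c).

For the other groups $T=\Omega^\epsilon_{2m}(2)$, take $y$ of order $2^{m-1}+1$ acting irreducibly on a nondegenerate $(2m-2)$-space $W$ of minus type, and trivially on $W^\perp$. Then $y$ lies in a subgroup $\Sp_{2m-2}(2)$, so it is real, and every totally singular $y$-invariant subspace lies in $W^\perp$. If $\epsilon=+$, then $W^\perp$ has no nonzero singular vector, and we have a contradiction as before. If $\epsilon=-$, so that $m$ is odd, then $M$ is the stabiliser of a singular $1$-space. Its index $(2^m+1)(2^{m-1}-1)$ is divisible by $3$.

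Finally, the index of each proper parabolic subgroup is divisible by $13$ in ${}^3D_4(2)$, $F_4(2)$, $E_6(2)$ and ${}^2E_6(2)$, by $19$ in $E_7(2)$, and by $41$ in $E_8(2)$. So it is not admissible.
\end{proof}

\subsection{Groups of Lie type in odd characteristic}

Let $p$ be odd. If $ei\geq3$, then by Zsigmondy's theorem there is a prime $r_i$ modulo which $p$ has order $ei$. Note that $r_i>i$, and that if $q=q_0^c$, then $q_0$ has order $ci$ modulo $r_i$.

\begin{lemma}\label{lem:rank1}
The group $T$ is not $\PSL_2(q)$ or ${}^2G_2(q)$.
\end{lemma}

\begin{proof}
For ${}^2G_2(q)$, \eqref{eq:parabolic} gives $|T:M|=q^3+1$, which is even. Let $T=\PSL_2(q)$. By Lemmas~\ref{lem:facts} and~\ref{lem:TZ}, $U$ has odd index and contains elements whose orders are the odd parts of $q-1$ and $q+1$. So $|T:U|$ divides $q$, and $p\geq 7$. A proper subgroup of index at most $q$ then exists only for $q\in\{7,11\}$, by a theorem of Galois \cite[II.8.28]{Huppert}. Hence $v=q\leq11$, a contradiction.
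\end{proof}

For the other groups we use the classification of the maximal subgroups of odd index. We regard $\PSp_4(q)$, $\PSL_4(q)$ and $\PSU_4(q)$ as orthogonal groups of dimensions $5$ and $6$. Their subgroups $2^4.\A_5$, $2^4.\A_6$ and $\PSp_4(q).2$ are then covered by parts (b) and (c) below.

\begin{lemma}\cite{Kantor87,LS,Maslova}\label{lem:LS}
Let $q$ be odd, and let $M$ be a maximal subgroup of odd index in a simple group $T$ of Lie type over $\mathbb{F}_q$. Suppose that $T$ is $\PSL_d(q)$ or $\PSU_d(q)$ with $d=3$ or $d\geq5$, $\PSp_d(q)$ with $d\geq6$, or $\POm^\epsilon_d(q)$ with $d\geq5$, and let $V$ be the natural module. Then, up to an automorphism of $T$, one of the following holds:
\begin{enumerate}[\rm (a)]
\item $M$ is a subfield subgroup of the same type as $T$ over $\mathbb{F}_{q_0}$, where $q=q_0^c$ for an odd prime $c$;
\item $M$ is the stabiliser of a proper nonzero subspace of $V$, which is nondegenerate unless $T$ is linear;
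\item $M$ is the stabiliser of a decomposition of $V$ into $b\geq2$ summands of dimension $a$, which are nondegenerate and pairwise orthogonal unless $T$ is linear;
\item $(T,M)$ is $(\Omega_7(p),\Omega_7(2))$, $(\POm_8^+(p),\Omega_8^+(2))$ or $(\PSU_3(5),\mathrm{M}_{10})$.
\end{enumerate}
If $T$ is exceptional and not of type ${}^2G_2$, then either {\rm (a)} holds, or $M$ has one of the types in {\rm Table~\ref{tbl:exc}}.
\end{lemma}

\begin{table}[!htbp]
\small
\caption{Subgroups of odd index in exceptional groups, $q$ odd}\label{tbl:exc}
\begin{tabular}{lll}
\hline
$T$ & Type of $M$ & Primes\\
\hline
$G_2(q)$ & $A_1(q)^2$, \ $A_2^\pm(q)$, \ $2^3{\cdot}\SL_3(2)$, \ $G_2(2)$ & $r_3$, $r_6$\\
${}^3D_4(q)$ & $A_1(q)A_1(q^3)$, \ $(q^2\pm q+1)A_2^\pm(q)$, \ $G_2(q)$ & $r_{12}$\\
$F_4(q)$ & $B_4(q)$, \ $D_4(q)$ & $r_{12}$\\
$E_6^\epsilon(q)$ & $(q-\epsilon)D_5^\epsilon(q)$ (parabolic if $\epsilon=+$), \ $(q-\epsilon)^2D_4(q)$, \ $(q-\epsilon)^6$ & $r_{12}$\\
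$E_7(q)$ & $A_1(q)D_6(q)$, \ $A_1(q)^3D_4(q)$, \ $A_1(q)^7$, \ $(q\pm1)^7$ & $r_{18}$\\
$E_8(q)$ & $D_8(q)$, \ $D_4(q)^2$, \ $A_1(q)^8$, \ $(q\pm1)^8$ & $r_{30}$\\
\hline
\end{tabular}
\end{table}

In the next three proofs, ``case (a)'' to ``case (d)'' refer to Lemma~\ref{lem:LS}.

\begin{lemma}\label{lem:exc}
The group $T$ is neither exceptional nor $\PSp_d(q)$ with $d\geq6$.
\end{lemma}

\begin{proof}
Let $T$ be exceptional. By Lemma~\ref{lem:TZ}, $T$ has a real element of each prime order in the last column of Table~\ref{tbl:exc}. For $E_6^\epsilon(q)$, we apply the lemma to the subgroup $F_4(q)$. So these primes divide $|M|$. However, the order formulae show that for each subgroup in the table, and for each subgroup in case (a), one of these primes does not divide $|M|$. Here we use that the Weyl groups have no prime divisor greater than $7$, and that $r_3$ and $r_6$ are distinct and at least $7$.

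Similarly, if $T=\PSp_d(q)$, then $r_d$ divides $|M|$. Since $r_d>d$, this fails in each of cases (a), (b) and (c).
\end{proof}

We also need some real unipotent elements. Every element of an orthogonal group $\mathrm{O}_m(q)$ is a product of two involutions \cite{Won}. If $m$ is odd, then $\mathrm{O}_m(q)=\SO_m(q)\times\langle-1\rangle$, and so
\begin{equation}\label{eq:unip}
\text{$\SO_m(q)$ has a real unipotent element with one Jordan block.}
\end{equation}

\begin{lemma}\label{lem:orth}
The group $T$ is not $\POm_d^\epsilon(q)$ with $d\geq5$.
\end{lemma}

\begin{proof}
Suppose that it is. By Lemma~\ref{lem:LS} and \eqref{eq:parabolic}, $q\geq7$. Let $m=\lfloor d/2\rfloor$. Put $j=m$ if $d$ is odd, or if $d=2m$ with $m$ even and $\epsilon=-$. Put $j=m-1$ otherwise. Then $j\geq2$ and $d\leq2j+2$. Let $N$ be the odd part of $q^j+1$, so that $r_{2j}$ divides $N$. We have $N=(q^j+1)/2$ for even $j$, and $N\geq(q^j+1)/(q+1)$ for odd $j$. Hence $N\geq25$ and $N>d$. Lemma~\ref{lem:TZ}, applied to $T$ or to a subgroup $\Omega_{2j+1}(q)$, shows that $T$ has a real element of order $N$. So $M$ has an element of order $N$.

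In case (a), $r_{2j}$ does not divide $|M|$. In case (d), $M$ has no element of odd order greater than $15$. In case (c), we have $a<2j$, so $b\geq r_{2j}\geq d-1$ and $a=1$. Then $M$ is an extension of a $2$-group by a subgroup of $\mathrm{S}_d$. An element of $\mathrm{S}_d$ of order divisible by $r_{2j}$ has order $r_{2j}$, and so $N\leq d$, a contradiction.

Thus case (b) holds. Since $r_{2j}$ divides $|M|$, the group $M$ is the stabiliser of a nondegenerate subspace $W$ with $1\leq\dim W\leq d-2j$, and $W^\perp$ has minus type if its dimension is $2j$. In particular $d>2j$, and this leaves three possibilities.

Suppose that $d=2m+1$. Then $|T:M|=q^m(q^m-1)/2$, and since this is odd, $m$ is odd. Now $T$ has a real element of order $r_m$, but $r_m$ does not divide $|\mathrm{O}^-_{2m}(q)|$, a contradiction.

Suppose that $d=2m$ with $m$ even and $\epsilon=+$. Then $|T:M|$ is
\[
\frac{q^{m-1}(q^m-1)}{2}\qquad\text{or}\qquad q^{2m-2}\cdot\frac{q^m-1}{q+1}\cdot\frac{q^{m-1}-1}{2},
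\]
and both numbers are even.

Suppose finally that $d=2m$ with $m$ odd. Write $V=V_1\perp V_2$ with $\dim V_i=m$. The spaces $V_1$ and $V_2$ are similar, and rescaling a form does not change the spinor norm on the special orthogonal group. So $\SO_m(q)$ embeds diagonally in $\Omega(V)$. By \eqref{eq:unip}, $T$ has a real unipotent element of Jordan type $(m,m)$. Automorphisms of $T$ preserve Jordan types, so $M$ contains an element of this type. Such an element cannot preserve the decomposition $V=W\oplus W^\perp$, as $\dim W\leq2<m$.
\end{proof}

\begin{lemma}\label{lem:lin}
We have $T=\PSL_d(q)$ with $d$ odd, and $M$ is the stabiliser of a $1$-space or of a hyperplane. Moreover, $U$ contains a unipotent element with one Jordan block, and if $e(d-1)\geq3$, then $r_{d-1}$ divides $|U|$.
\end{lemma}

\begin{proof}
By the previous lemmas, $T$ is $\PSL_d(q)$ or $\PSU_d(q)$, with $d=3$ or $d\geq5$. Let $m=\lfloor d/2\rfloor$. Both $\SL_d(q)$ and $\SU_d(q)$ contain $\Sp_{2m}(q)$. So, by Lemma~\ref{lem:TZ}, each odd prime other than $p$ which divides $|\Sp_{2m}(q)|$ also divides $|U|$. By \eqref{eq:unip} and Lemma~\ref{lem:facts}(c), $U$ contains a unipotent element $y$ of Jordan type $(d)$ if $d$ is odd, and $(d-1,1)$ if $d$ is even. It remains to identify $T$ and $M$.

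Case (d) contradicts \eqref{eq:parabolic}. In case (a) we have $e\geq3$. The prime $r_{2m}$ does not divide $|M|$ unless $T=\PSU_3(q)$, and for that group $r_1$ does not divide $|M|$. So case (a) does not occur.

In case (c), $p\geq7$, and the orbits of $\langle y\rangle$ on the summands give a $y$-invariant decomposition of $V$. So either there is one orbit and $b$ is a power of $p$, or $d$ is even and $a=1$. In both cases $b\geq6$, so $a<m$, and $r_{2m}$ divides neither $|\GL_a(q)|$ nor $|\GU_a(q)|$. Therefore $2m+1\leq r_{2m}\leq b\leq d$. It follows that $d$ is odd and that $r_{2m}=b$ is a power of $p$, which is absurd.

Thus case (b) holds. If $T$ is unitary, then $y$ shows that $d$ is even and that $M$ is the stabiliser of a nondegenerate $1$-space. Then $|T:M|=q^{d-1}(q^d-1)/(q+1)$ is even. So $T$ is linear. If $d=3$, there is nothing more to prove, and if $d\geq5$, then the result holds because $r_{2m}$ divides $|M|$.
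\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}

Suppose that the theorem is false. By Corollary~\ref{cor:small}, we may assume Hypothesis~\ref{hypo}. By the classification of finite simple groups, Propositions~\ref{prop:alt} and~\ref{prop:even}, and Lemma~\ref{lem:lin}, we have $T=\PSL_d(q)$ with $d$ and $q$ odd. The subgroup $G\cap\PGaL_d(q)$ has index at most $2$ in $G$, so it is transitive, and we may assume that $G\leq\PGaL_d(q)$. Replacing $V$ by its dual if necessary, we may assume that $M$ is the stabiliser in $T$ of a $1$-space $\omega$.

Let $Q$ be the group of transvections with centre $\omega$. It is elementary abelian of order $q^{d-1}$, it is normal in $G_\omega$ and self-centralising in $M$, and $\omega$ is the only $1$-space which it fixes.

\emph{We claim that $Q\leq U$.} Let $t\in M$ act as $1$ on $\omega$ and as $-1$ on a complement. Then $tQ$ is central in $M/Q$. Since $U$ contains a Sylow $2$-subgroup of $M$, we may choose the complement so that $t\in U$. By Lemma~\ref{lem:lin}, $U$ contains a unipotent element $y$ with one Jordan block. As $y$ does not preserve both eigenspaces of $t$, we have $1\neq[t,y]\in Q\cap U$. It now suffices to show that $U$ is irreducible on $Q$, viewed as a space over $\mathbb{F}_p$. If $e(d-1)\geq3$, then $U$ has an element of order $r_{d-1}$, and this element is irreducible on $Q$. Otherwise $d=3$ and $q=p$. In that case, a Sylow $2$-subgroup of $M$ contains a quaternion subgroup of $\SL_2(p)$, which is irreducible on $Q$. This proves the claim.

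Hence $\omega$ is the only $1$-space fixed by $U$. Since $G_\alpha$ normalises $U$, we have $G_\alpha\leq G_\omega$. So there is a $G$-equivariant map $\varphi$ from $\Pmc$ onto the set of $1$-spaces of $V$ with $\varphi(\alpha)=\omega$. Let $F=\varphi^{-1}(\omega)$ and $\theta=(q^{d-1}-1)/(q-1)$. Then $G_\omega$ is transitive on $F$, we have $F=\fix_\Pmc(Q)$, and
\[
v=|F|\,(q\theta+1).
\]
As $q\theta+1$ is admissible, it is not $13$, $57$ or $133$. So $(d,q)$ is not $(3,3)$, $(3,7)$ or $(3,11)$.

Let $L=Q{:}\SL_{d-1}(q)$ be the subgroup generated by the $p$-elements of $M$. It is normal in $G_\omega$. \emph{We claim that $L$ fixes $F$ pointwise.} We may assume that $|F|>1$. By Lemma~\ref{lem:odd}(a), $F$ is the point set of a biplane $\Dmc_Q$, and $|F|$ is odd and smaller than $v$. By the minimality of $v$ and Corollary~\ref{cor:small}, the group induced by $G_\omega$ on $F$ has odd order or is $\PSL_2(7)$ or $\PSL_2(11)$. The group induced by $L$ is normal in it, and is a quotient of $\SL_{d-1}(q)$. Having excluded the three pairs $(d,q)$ above, we conclude that this quotient is trivial. This proves the claim.

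Finally, let $x\in T$ be a transvection. It has order $p$ and fixes $\theta$ of the $1$-spaces of $V$. By the claim, it fixes pointwise the fibre of $\varphi$ over each of them. Since $\theta\geq q+1$, we obtain
\[
f(x)^2\geq|F|^2\theta^2>|F|\,(q\theta+1)=v.
\]
This contradicts Lemma~\ref{lem:odd}(b), and the proof is complete. \qed

\end{document}
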